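# Stochastic Euler–Poincaré reduction from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the stochastic Euler–Poincaré reduction theorem of Arnaudon, Chen and Cruzeiro. We evaluate the mean derivative on a single function, chosen so that the Itô correction vanishes. The variation of the mean velocity is then one commutator with the generator of the unperturbed diffusion. Neither the stochastic equation of the perturbed process nor the adjoint action of the group is needed. The proof applies to every left-invariant connection, in finite or infinite dimension.

## 1. The theorem

Let $G$ be a Lie group with identity $e$ and Lie algebra $\mathfrak g$. The reader may first take $G$ finite-dimensional. Section 4 gives the conventions under which the same proof applies in infinite dimension.

Left translation of a tangent vector $Z$ by $x\in G$ is written $xZ$. Elements of $\mathfrak g$ act on scalar or vector-valued functions as left-invariant vector fields, so that $\operatorname{ad}_XY=[X,Y]=XY-YX$.

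Fix a left-invariant metric $\langle\cdot,\cdot\rangle$ and a left-invariant connection $\nabla$. The connection may have torsion and need not preserve the metric. Its Hessian is
$$\operatorname{Hess}f(X,Y)=XYf-(\nabla_XY)f .$$

The *mean derivative* of a $G$-valued semimartingale $\xi$ is the process $D\xi(t)\in T_{\xi(t)}G$ such that
$$
f(\xi(t))-f(\xi(0))-\int_0^t D\xi(s)f\,ds-\frac12\int_0^t\operatorname{Hess}f(d\xi,d\xi)
\tag{1}
$$
is a local martingale for every smooth $f$. As usual, if each $f(\xi)$ has martingale part $\sum_i\int Z_if\,dW^i$, with $Z_i(t)\in T_{\xi(t)}G$ and $W$ a Brownian motion, then
$$\operatorname{Hess}f(d\xi,d\xi)=\sum_i\operatorname{Hess}f(Z_i,Z_i)\,dt .$$
The *action* of $\xi$ is
$$
J(\xi)=\frac12\,\mathbb E\int_0^1\big|\xi(t)^{-1}D\xi(t)\big|^2\,dt .
$$

Fix $H_1,\dots,H_k\in\mathfrak g$ and a deterministic $u\in C^1([0,1];\mathfrak g)$. Put $\tilde u=u-\frac12\sum_i\nabla_{H_i}H_i$, and let $g$ solve
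$$
dg=g\Big(\sum_iH_i\circ dW^i+\tilde u(t)\,dt\Big),\qquad g(0)=e .
$$
Itô's formula for this diffusion reads
$$
dF(t,g(t))=\sum_iH_iF\,dW^i+(\partial_t+\mathcal L_t)F\,dt,
\qquad
\mathcal L_t=\tilde u(t)+\frac12\sum_iH_i^2 .
\tag{2}
$$

For $v\in C^1([0,1];\mathfrak g)$ with $v(0)=v(1)=0$, define deterministic curves $e_\varepsilon$ in $G$ by
$$
e_\varepsilon^{-1}\dot e_\varepsilon=\varepsilon\dot v,\qquad e_\varepsilon(0)=e .
$$
The process $g$ is *critical* if $\frac{d}{d\varepsilon}\big|_{\varepsilon=0}J(ge_\varepsilon)=0$ for every such $v$.

**Theorem** (Arnaudon–Chen–Cruzeiro [ACC, Theorem 3.2]). *The process $g$ is critical if and only if*
$$
\dot u=\operatorname{ad}^*_{\tilde u}u+K(u),
\tag{3}
$$
*where, for all $w\in\mathfrak g$,*
$$
\langle\operatorname{ad}^*_{\tilde u}u,w\rangle=\langle u,[\tilde u,w]\rangle,
\qquad
\langle K(u),w\rangle=-\frac12\sum_i\big\langle u,\ \nabla_{[w,H_i]}H_i+\nabla_{H_i}[w,H_i]\big\rangle .
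$$

## 2. Previous work and what is new

The simplest earlier proof that I know is the original one in [ACC]. Cruzeiro and Zambrini [CZ] restate a case of the theorem, and Suri [S] applies it to central extensions. Chen, Cruzeiro and Ratiu [CCR] develop a broader theory with advected quantities, for torsion-free connections on finite-dimensional groups, and treat infinite-dimensional examples separately.

Before its final integration by parts, the proof in [ACC] makes four computations.

1. A preliminary lemma finds the $\varepsilon$-derivatives of $e_\varepsilon$ and $e_\varepsilon^{-1}$, using an auxiliary Levi-Civita connection.
2. The stochastic product rule on $G$ gives a Stratonovich equation for $ge_\varepsilon$, with coefficients transformed by $\operatorname{Ad}_{e_\varepsilon^{-1}}$.
3. That equation is converted to the form (1), which produces a new Itô correction depending on $\varepsilon$.
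4. The transformed drift, the transformed noise vectors and the new correction are differentiated in turn.

The contribution of this note is a proof without these computations. It uses one $\mathfrak g$-valued function $\lambda$, a normal coordinate at $e$, and shows directly that the variation of the mean velocity is
$$
\delta u=\dot v+[\mathcal L_t,v]\lambda(e).
$$
This is the classical formula $\delta u=\dot v+[u,v]$ (see [MR, §13.5]) with the generator in place of the velocity.

The choice of $\lambda$ annihilates the Hessian term in (1), so the noise and Itô correction of the perturbed process never have to be computed. The fundamental theorem of calculus takes the place of the preliminary lemma, and $e_\varepsilon$ is never differentiated in $\varepsilon$. Both terms on the right of (3) come from the single commutator.

That a mean derivative is an Itô drift in normal coordinates is a standard idea from the second-order geometry of Schwartz and Meyer [Me, E]; see also [HZ]. We prove the little of it that we need. The concluding integration by parts is the classical one, as in [ACC].

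## 3. Proof

Take a $\mathfrak g$-valued chart $\kappa$ near $e$ with $\kappa(e)=0$ and $d\kappa(e)=\mathrm{id}$. Put $B=\operatorname{Hess}\kappa(e)$ and $\lambda=\kappa-\frac12B(\kappa,\kappa)$. Then $d\lambda(e)=\mathrm{id}$ and $\operatorname{Hess}\lambda(e)(X,X)=0$ for all $X$. By polarization, these two properties say that
$$
X\lambda(e)=X,\qquad (XY+YX)\lambda(e)=\nabla_XY+\nabla_YX\qquad(X,Y\in\mathfrak g).
\tag{4}
$$
We use nothing else about $\lambda$. Write $(R_b\lambda)(x)=\lambda(xb)$.

**Step 1: the mean velocity.** Let $\xi=ge_\varepsilon$. Given a smooth $f$, apply (2) to $F(t,x)=f(xe_\varepsilon(t))$. It shows that (1) is a local martingale if we set
$$
D\xi(t)f=(\partial_t+\mathcal L_t)F(t,g(t))-\frac12\sum_i\operatorname{Hess}f(Z_i,Z_i),
\tag{5}
$$
where $Z_i$ is the tangent vector $f\mapsto H_iF(t,g(t))$ at $\xi(t)$.

Formula (5) does define a tangent vector. Indeed, in a chart at $\xi(t)$, the second derivative of $f$ enters each of the two terms as $\frac12\sum_if''(Z_i,Z_i)$ and cancels, leaving a linear function of $f'$. Thus, at each fixed time and sample point, (5) is an identity for all $f$ smooth near $\xi(t)$, including vector-valued $f$.

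Fix the time and the sample point, put $y=\xi(t)$, and choose $f(x)=\lambda(y^{-1}x)$. The left side of (5) becomes the mean velocity $u_\varepsilon(t):=\xi(t)^{-1}D\xi(t)$. The Hessian term vanishes because $\nabla$ is left-invariant. The $\partial_t$ term is $e_\varepsilon^{-1}\dot e_\varepsilon=\varepsilon\dot v$. Since $\mathcal L_t$ is left-invariant and $y^{-1}g(t)=e_\varepsilon(t)^{-1}$, we obtain
$$
u_\varepsilon(t)=\varepsilon\dot v(t)+\Phi_t(e_\varepsilon(t)),
\qquad\text{where }\ \Phi_t(b)=(\mathcal L_tR_b\lambda)(b^{-1}).
\tag{6}
$$
In particular, $u_\varepsilon$ is deterministic. The function $\Phi_t$ is defined and smooth on all of $G$, and $\Phi_t(e)=u(t)$ by (4).

**Step 2: its variation.** The variable $b$ occurs twice in $\Phi_t(b)$. At $b=e$, in a direction $w\in\mathfrak g$, the derivative of $R_b\lambda$ is $w\lambda$ and the derivative of $b^{-1}$ is $-w$. Hence
$$
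w\Phi_t(e)=\mathcal L_tw\lambda(e)-w\mathcal L_t\lambda(e)=[\mathcal L_t,w]\lambda(e).
$$
Apply the fundamental theorem of calculus to $s\mapsto\Phi_t(e_\varepsilon(s))$. By (6) and $v(0)=0$,
$$
\frac{u_\varepsilon(t)-u(t)}{\varepsilon}
=\dot v(t)+\int_0^t\big(\dot v(s)\Phi_t\big)(e_\varepsilon(s))\,ds
\ \xrightarrow[\varepsilon\to0]{}\ \dot v(t)+[\mathcal L_t,v(t)]\lambda(e).
$$
The convergence is uniform in $t$, because the integrand is continuous in $(\varepsilon,s,t)$ and $e_0\equiv e$.

**Step 3: integration by parts.** Since $J(ge_\varepsilon)=\frac12\int_0^1|u_\varepsilon|^2dt$ and $v(0)=v(1)=0$,
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}J(ge_\varepsilon)
=\int_0^1\Big(\big\langle u,[\mathcal L_t,v]\lambda(e)\big\rangle-\langle\dot u,v\rangle\Big)dt .
$$
Therefore $g$ is critical if and only if
$$
\boxed{\ \langle\dot u(t),w\rangle=\big\langle u(t),[\mathcal L_t,w]\lambda(e)\big\rangle\quad\text{for all }t\in[0,1],\ w\in\mathfrak g.\ }
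\tag{7}
$$
For necessity, take $v(t)=\varphi(t)w$ with $\varphi$ an arbitrary scalar $C^1$ function vanishing at $0$ and $1$. For sufficiency, take $w=v(t)$.

Finally, $[H^2,w]=H[H,w]+[H,w]H$, so (4) gives
$$
[\mathcal L_t,w]\lambda(e)=[\tilde u,w]+\frac12\sum_i\big(\nabla_{H_i}[H_i,w]+\nabla_{[H_i,w]}H_i\big).
$$
Thus (7) is exactly (3). $\qquad\blacksquare$

## 4. Scope

### Infinite-dimensional groups

In [ACC], $G$ may be infinite-dimensional provided the process $g$ exists. We make the conventions explicit.

Let $G$ be a Lie group modelled on a Hausdorff locally convex space [Mi]. Let the metric and $(X,Y)\mapsto\nabla_XY$ be continuous bilinear maps on $\mathfrak g$. We assume that the objects in the statement exist, in the following sense.

- There is a class of smooth test functions, such as cylinder functions, which is stable under right translations. It is rich enough to determine $Z_i$ and $D\xi$ in (1) up to null sets, so that $J$ is well defined.
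- The process $g$ is continuous and adapted, and it solves its equation. This means that (2) holds for time-independent test functions.
- The curves $e_\varepsilon(t)$ exist for small $|\varepsilon|$ and are continuous in $(\varepsilon,t)$.

All three conditions are automatic in finite dimension. If the metric is weak and the adjoints in (3) do not exist, (3) is read after pairing with $w$.

Section 3 uses no basis, matrix representation or exponential map. The function $\lambda$ need not be a test function, since it is inserted only into the pointwise identity (5). So the proof applies unchanged once (2) is known for $F(t,x)=f(xe_\varepsilon(t))$, with $f$ a test function.

The usual argument gives this in any dimension. Take a partition $(t_j)$ of $[0,t]$. Each $F(t_j,\cdot)$ is a test function, so
$$
\begin{aligned}
F(t_{j+1},g(t_{j+1}))-F(t_j,g(t_j))
={}&\int_{t_j}^{t_{j+1}}\big(\partial_sF(s,g(t_{j+1}))+\mathcal L_sF(t_j,g(s))\big)\,ds\\
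&+\sum_i\int_{t_j}^{t_{j+1}}H_iF(t_j,g(s))\,dW^i_s .
\end{aligned}
$$
Sum over $j$ and let the mesh tend to zero. By uniform continuity on $[0,1]^2$, the integrands converge to those of (2), uniformly in $s$, almost surely. The integrals therefore converge in probability, which proves (2).

### Infinitely many noise vectors

It is remarked in [ACC] that a rapidly decaying infinite family $(H_i)$ is also allowed. In the setting above, it suffices that $\mathfrak g$ be complete and that $\sum_ip(H_i)^2<\infty$ for every continuous seminorm $p$.

Indeed, each ordinary sum over $i$ above has the form $\sum_iQ(z;H_i,H_i)$, where $z$ denotes the parameters and $Q$ is continuous and bilinear in its last two arguments. The same is true of the derivatives of these sums that we take, and of the quadratic variation densities of the stochastic sums. For each continuous seminorm $q$ on the target, continuity gives a bound $q(Q(z;X,X))\le p(X)^2$, locally in $z$, for some $p$. Hence the series converge locally uniformly in each seminorm, and the limits and differentiations above may be taken term by term.

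### The right-invariant theorem

Suppose the metric and connection are right-invariant. Apply the theorem to the opposite group, as in [ACC]. The variations become $e_\varepsilon g$, and (7) holds with elements of $\mathfrak g$ acting as right-invariant fields. The commutator of these fields is $-\operatorname{ad}$, and the right side of (3) is linear in the bracket. The critical equation is therefore
$$\dot u=-\operatorname{ad}^*_{\tilde u}u-K(u),$$
which is [ACC, Theorem 3.3].

## 5. Example: Navier–Stokes without computing $K$

The form (7) also shortens the main application in [ACC]. Let $G$ be the Fréchet Lie group of smooth volume-preserving diffeomorphisms of the flat torus. Give it the right-invariant $L^2$ metric and the connection $\nabla_XY=P(X\cdot\partial Y)$, where $P$ is the orthogonal projection onto divergence-free fields [EM].

As in [ACC, §4.2], take $u$ smooth and finitely many smooth divergence-free $H_i$ with
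$$H_i\cdot\partial H_i=0,\qquad \sum_i(H_i\cdot\partial)^2=\nu\Delta .$$
A Stratonovich equation on the torus with smooth divergence-free coefficients generates a continuous flow of smooth volume-preserving diffeomorphisms [Ku]. So the conditions of Section 4 hold with cylinder test functions.

For $\eta$ near the identity, put $\lambda(\eta)=P(\eta-\mathrm{id})$. Right-invariant fields give $X\lambda(\eta)=P(X\circ\eta)$ and $XY\lambda(e)=P(X\cdot\partial Y)$, so (4) holds. Moreover,
$$
\mathcal L_tw\lambda(e)=P\Big(u\cdot\partial w+\frac\nu2\Delta w\Big),
\qquad
w\mathcal L_t\lambda(e)=P(w\cdot\partial u).
$$
Since $\int u\cdot(w\cdot\partial u)=0$, equation (7) reads
$$
\int\partial_tu\cdot w=\int u\cdot\Big(u\cdot\partial w+\frac\nu2\Delta w\Big)
\qquad\text{for all smooth divergence-free }w .
$$
This is the weak form of the Navier–Stokes equation with viscosity $\nu/2$.
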